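\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies of the base ideal for powers of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
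Let $I_{a,b}$ be the ideal generated by the coefficients of the $a$-th power of a generic binary form of degree $b$. Raicu, Sam, Weyman and Yang found its minimal free resolution for $b\le 3$ and asked for it in general. We determine all of its syzygy modules, as representations of $\SL_2$, whenever $b\le 2a+1$. They form $\lfloor (b+1)/2\rfloor$ linear strands, together with a last module of Catalan rank when $b$ is even. For arbitrary $a$ and $b$ we determine the syzygies through homological degree $(a+1)b/(a+3)$, and we show that the shape of the resolution changes at $b=2a+5$ if $a\geq 3$. The proofs rest on a local vanishing theorem for a de Rham complex on a compactification of the space of Hankel matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Raising a binary form of degree $b$ to the $a$-th power defines a morphism $\PP^b\to\PP^{ab}$, whose image was studied by Hilbert. Its coordinates generate the primary ideal
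\[
I=I_{a,b}=\big\langle\text{coefficients in $x$ of }(s_0+s_1x+\cdots+s_bx^b)^a\big\rangle\subset S=\CC[s_0,\dots,s_b].
\]
In invariant terms, $S=\Sym(\Sym^bU)$ with $U=\CC^2$, and $I$ is generated by $\Sym^{ab}U\subset\Sym^a(\Sym^bU)$. By Hermite reciprocity, $(S/I)_n$ is dual to the space of degree $b$ equations for binary $n$-ics with a root of multiplicity $a$. Weyman \cite{Wey} used this to study those equations, and he found a Gr\"obner basis for $I$. As $b\to\infty$ the ring $S/I$ becomes the algebra of arcs on the fat point $s^a=0$ \cite{BMS}, which is also the level $a-1$ principal subspace of Feigin and Stoyanovsky \cite{FS}.

In their work on powers of binary forms, Raicu, Sam, Weyman and Yang \cite{RSWY} computed the regularity of $I_{a,b}$ and posed the problem of finding its minimal free resolution. They solved it for $b\le3$, by means of the Hilbert--Burch theorem, the Buchsbaum--Eisenbud theorem, and the instanton bundles of \cite{Fae}. Our main result solves it for every $b$, as soon as $a\ge(b-1)/2$.

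To state the answer, write $W_m=\Sym^mU$, with $W_m=0$ for $m<0$, and $\lambda_z(M)=\sum_i\bw^iM\,z^i$. For $1\le j\le(b+1)/2$ set $e=b+2-2j$, and define virtual representations $E_{j,i,m}$ by
\begin{equation}\label{eq:E}
\sum_{i,m}E_{j,i,m}\,z^iy^m=\frac{\lambda_z(W_b)\,\lambda_{zy^2}(W_e)}{\lambda_{zy}(W_{e+j})\,\lambda_{zy^2}(W_{e-2})}.
\end{equation}
On the space $\PP^j$ of binary forms of degree $j$ we then let
\[
T_{j,i}=\sum_mE_{j,i,m}\cdot\chi\big(\mc O_{\PP^j}(ae-j+1-m)\big),\qquad
T^+_{j,i}=\sum_mE_{j,i,m}\cdot H^0\big(\mc O_{\PP^j}(ae-j+1-m)\big).
\]
For instance, $T_{j,0}=\bw^j(\Sym^{ae}U)$. In general
\begin{equation}\label{eq:dim}
\dim T_{j,i}=\sum_{r\ge0}\sum_{w=0}^2(-1)^r\binom2w\binom{b+2-j+r}{r}\binom{b+1}{i-r-w}\binom{ae+1-r-2w}{j},
\end{equation}
where the last binomial coefficient is a polynomial in its upper entry. To get $\dim T^+_{j,i}$, omit the terms in which that entry is negative.

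\begin{theorem}\label{thm:main}
Suppose that $a\ge2$, and that $1\le b\le2a+1$ or $b=2a+3$. Apart from $\Tor_0^S(S/I,\CC)=\CC$, the syzygies of $S/I$ are the following.
\begin{enumerate}
\item For $1\le j\le(b+1)/2$ and $0\le i\le j$, we have
\[\Tor^S_{j+i}(S/I,\CC)_{aj+i}\cong T_{j,i}.\]
\item If $b=2h$ is even, then for $0\le r\le h-1$ we have
\[\dim\Tor^S_{b+1}(S/I,\CC)_{a(h+1)+1+r}=\frac1h\binom hr\binom h{r+1}.\]
As a representation, this space is the coefficient of $z^r$ in $\lambda_{-z}(W_b)\sum_m\mathbb S_{(m,m)}(W_{h+1})z^m$, where $\mathbb S$ denotes a Schur functor.
\end{enumerate}
All other graded components of $\Tor^S(S/I,\CC)$ vanish.
\end{theorem}

Thus the Betti table has a linear strand in each row $j(a-1)$ with $j\le(b+1)/2$. In the range of the theorem, $S/I$ is level when $b$ is odd, and its Cohen--Macaulay type is the Catalan number $\frac1{h+1}\binom{2h}h$ when $b=2h$. For $b\le3$ we recover the Betti numbers of \cite{RSWY}. The Betti table of $S/I_{3,6}$ is
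\[
\begin{array}{c|cccccccc}
 &0&1&2&3&4&5&6&7\\ \hline
0&1&-&-&-&-&-&-&-\\
2&-&19&23&-&-&-&-&-\\
4&-&-&78&194&120&-&-&-\\
6&-&-&-&35&145&198&84&1\\
7&-&-&-&-&-&-&-&3\\
8&-&-&-&-&-&-&-&1
\end{array}
\]
With no restriction on the parameters, the same strands make up everything except the end of the resolution.

\begin{theorem}\label{thm:range}
Let $a\ge2$, $b\ge1$ and $1\le p\le(a+1)b/(a+3)$. Then $\Tor^S_p(S/I,\CC)$ is the direct sum of the representations $T^+_{j,p-j}$, placed in degree $p+j(a-1)$, for $p/2\le j\le\min\{p,(b+1)/2\}$.
\end{theorem}

The two theorems leave open the last $2b/(a+3)+1$ or so steps of the resolution when $b\geq 2a+2$ and $b\neq 2a+3$. We do not determine those steps. They can have a different shape: Proposition~\ref{prop:sharp} produces syzygies in a row not divisible by $a-1$ when $a\ge3$ and $b=2a+5$. For odd $b$, the bound in Theorem~\ref{thm:main} therefore cannot be raised.

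Letting $b\to\infty$ gives all the Betti numbers of the arc algebra. For $a=2$ they follow from the work of Bai, Gorsky and Kivinen \cite{BGK} on jets of a double point.

\begin{corollary}\label{cor:arcs}
Let $S_\infty=\CC[s_0,s_1,\dots]$, where $s_l$ has degree $1$ and weight $l$, and let $I_\infty$ be generated by the coefficients of $(\sum_l s_lx^l)^a$, with $a\ge2$. If $\beta_{p,N,w}$ is the dimension of $\Tor_p^{S_\infty}(S_\infty/I_\infty,\CC)$ in degree $N$ and weight $w$, then
\[
\sum\beta_{p,N,w}\,\tau^pz^Nq^w=1+\sum_{j\ge1}\tau^jz^{aj}q^{(2a+1)\binom j2}\,
\frac{(1+\tau zq^{2j-1})\prod_{l=0}^{j-2}(1+\tau zq^l)}{(1-q)\cdots(1-q^j)}.
\]
\end{corollary}

At $\tau=-1$ the right side is the Rogers--Selberg series that underlies the Rogers--Ramanujan and Gordon identities.

The method is easiest to see for $b=1$. The dual of $S/I$ is then the space of polynomials of degree $\le a-1$ on $\Aff^2$, that is, $H^0(\PP^2,\mc O(a-1))$. The dual of its Koszul complex is the de Rham complex of $\Aff^2$, truncated by the order of the pole along the line at infinity. By the Poincar\'e lemma, cohomology in positive degree appears only where the truncation is made, and this gives a single linear strand.

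For general $b$ we replace $\PP^2$ by a compactification $Y$ of the space of Hankel matrices. Its boundary strata are vector bundles over $\PP^1,\PP^2,\dots$, together with a point when $b$ is even. The main step, Theorem~\ref{thm:local}, implies that locally on $\PP^j$ the $j$-th stratum contributes only to row $j(a-1)$. The global computation then reduces to the cohomology of line bundles on $\PP^j$.

Several of the ingredients have precedents. Feigin and Stoyanovsky \cite{FS} realized the dual of the principal subspace as sections over an orbit closure in an affine flag manifold, and computed its character by the fixed point formula; $Y$ is a finite-dimensional analogue of that closure. Filtering cohomology by strata is the method of Kempf \cite{Kem}. Lemma~\ref{lem:sagbi} is a variant of results of Weyman \cite{Wey} and Conca \cite{Con}. The coordinates of Section~\ref{sec:Y} come from Pad\'e approximation, and the strata are modeled on the walls in Thaddeus's flips of stable pairs \cite{Tha}.

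\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We regard $W_m$ as the space of polynomials of degree $\le m$ in a variable $t$. Let $W=W_b$ and $V=W^\vee$. The coordinates on $V$ are $u_l=u(t^l)$ for $0\le l\le b$, and $s_0,\dots,s_b$ is the dual basis of $V$. Evaluation at $x\in\CC$ is the element $\delta_x=\sum_l x^ls_l\in V$, so $I\subset S=\Sym(V)$ is generated by the powers $\delta_x^a$.

We write $\PP^j$ for the space of lines in $W_j$, and $\Aff^j\subset\PP^j$ for the monic polynomials of degree $j$. Given $j$, we always set $e=b+2-2j$. Representations of $\SL_2$ are identified with their duals.

\subsection{The inverse system}
The ring $S$ acts on $\CC[V]$ by differentiation. For $k\ge0$ let
\[
A^{(k)}=\{f\in\CC[V]: f(u+g\delta_x)\text{ has degree}\le k\text{ in $g$, for all }u,x\}.
\]
This is the graded dual of $S/I_{k+1,b}$. Put $k=a-1$. The dual of the Koszul complex of $S/I$ is the subcomplex $A^{(k)}\oo\bw^\bullet W$ of the de Rham complex of $V$. Hence
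\begin{equation}\label{eq:tor}
\Tor^S_p(S/I,\CC)_N^\vee=H^p\big(A^{(k)}\oo\bw^\bullet W\big)_N,
\end{equation}
where $u_l$ and $du_l$ both have degree $1$. A class of cohomological degree $p$ and degree $N$ is said to lie in \emph{row} $N-p$.

\subsection{Hankel minors}
The multiplication pairing $W_r\times W_{b-r}\to\CC$ given by $u$ has matrix $H_r=(u_{\alpha+\beta})$, of size $(r+1)\times(b+1-r)$. For $j\geq1$ and $e\ge0$, let $M_j$ be the span of the maximal minors of $H_{j-1}$. Let $M_0=\CC$, and $M_j=0$ if $e<0$. We use the following fact \cite[Lemme 2.3]{GP}, \cite[Corollary 2.2]{Con}:
\begin{equation}\label{eq:GP}
\text{if $H_r$ has at least $j$ rows and $j$ columns, then its $j\times j$ minors span $M_j$.}
\end{equation}
Set $\Delta_j=\det(u_{\alpha+\beta})_{0\le\alpha,\beta<j}\in M_j$ and $\Delta_0=1$. Since $A^{(k)}A^{(k')}\subset A^{(k+k')}$, we can define
\[
Y=\Proj\bigoplus_{k\ge0}A^{(k)},\qquad L=\mc O_Y(1).
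\]

\begin{lemma}\label{lem:sagbi}
The algebra $\bigoplus_kA^{(k)}$ is generated by $A^{(1)}=\bigoplus_jM_j$, and $M_j\cong\bw^jW_{b+1-j}$. For $k\ge0$ we have $H^0(Y,L^k)=A^{(k)}$ and $H^i(Y,L^k)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $\Gamma_k=\{d\in\mathbb N^{b+1}:d_l+d_{l+1}\le k\text{ for all }l\}$. Among the monomials $s^d$ in the coefficient of $x^{(k+1)l+m}$ in $\delta_x^{k+1}$, where $0\le m\le k+1$, the monomial $s_l^{k+1-m}s_{l+1}^m$ is the unique one minimizing $\sum_\alpha\alpha^2d_\alpha$. It follows that $\dim A^{(k)}\le|\Gamma_k|$.

The Hankel matrices of $\delta_x$ have rank one, so $M_j\subset A^{(1)}$. Order the monomials $u^d$ by a term order refining $\sum_\alpha\alpha^2d_\alpha$. The leading term of a maximal minor of $H_{j-1}$ is its diagonal term. As $j$ varies, these terms are the $u^d$ with $d\in\Gamma_1$, each occurring once.

Every $d\in\Gamma_k$ is a sum of $k$ elements of $\Gamma_1$. To see this, list the indices in increasing order with multiplicities $d_l$, and deal them cyclically into $k$ piles. Products of $k$ minors therefore give $|\Gamma_k|$ distinct leading terms, and so they span $A^{(k)}$.

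The initial algebra of $\bigoplus_kA^{(k)}$ is thus the normal semigroup ring with basis $\bigsqcup_k\Gamma_k$, and it is a flat degeneration of $\bigoplus_kA^{(k)}$ \cite{CHV}. It is Cohen--Macaulay of dimension $b+2$, with canonical module in positive degrees \cite[Theorem 6.3.5]{BH}. The assertion about cohomology follows by semicontinuity.
\end{proof}

\section{A compactification of the space of Hankel matrices}\label{sec:Y}

The group $\SL_2\times\CC^*$ acts on $(Y,L)$, where $\CC^*$ scales $V$. The derivations $\partial/\partial u_l$ preserve every $A^{(k)}$, so they act on $\mc O_Y$ and on $L^k$. For $e\ge0$ let $U_j\subset Y$ be the affine open set where the section $\Delta_j$ of $L$ is nonzero. Then $\mc O(U_j)=\bigcup_k\Delta_j^{-k}A^{(k)}$. In particular $U_0=V$.

\subsection{Charts}
Suppose that $e\ge1$, and let $u\in V$ satisfy $\Delta_j(u)\ne0$. Define $Q=t^j+\sum_{m<j}Q_mt^m$, $R=\sum_{m<j}R_mt^m$ and $v\in W_{e-2}^\vee$ by
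\[
u(Q\cdot W_{j-1})=0,\qquad u(Rt^\alpha)=\begin{cases}0&\alpha<j-1,\\1&\alpha=j-1,\end{cases}\qquad v(\phi)=u(Q^2\phi).
\]
Write $v_l=v(t^l)$. The functions $Q_m$, $R_m$, $v_l$ have degrees $0$, $-1$, $1$. For $j=0$ we have $Q=1$ and $v=u$. Division by $Q$ shows that
\begin{equation}\label{eq:uQ}
u(Q\psi)\text{ is linear in $v$, with coefficients in $\CC[Q]$, for all }\psi\in W_{b-j}.
\end{equation}

\begin{proposition}\label{prop:chart}
If $e\ge1$, then $\mc O(U_j)=\CC[Q,R,v]$ is a polynomial ring in $b+1$ variables. Moreover, the forms $du_0,\dots,du_{2j-1},dv_0,\dots,dv_{e-2}$ are an $\mc O(U_j)$-basis of $\mc O(U_j)\oo W$.
\end{proposition}

\begin{proof}
There is a unique $P\in W_{j-1}$ such that, for $\phi\in W_{2j-1}$, the value $u(\phi)$ is the sum of the residues of $\phi P\,dt/Q$ at the roots of $Q$. The definition of $R$ says that $PR\equiv1\bmod Q$. Conversely, coprime $Q$ and $R$ determine $u_0,\dots,u_{2j-1}$, and $v$ then determines the remaining $u_l$ by unitriangular equations. So $(Q,R,v)$ identifies $\{\Delta_j\ne0\}\subset V$ with $\{\Res(Q,R)\ne0\}\subset\Aff^{b+1}$.

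By Cramer's rule, $\Delta_jQ_m\in M_j$, $\Delta_jR_m\in M_{j-1}$, and $\Delta_j\,u(Qt^l)\in M_{j+1}$ for $l\le b-j$. Hence $\CC[Q,R,v]\subset\mc O(U_j)$.

For the other inclusion, let $f\in A^{(k)}$. Where $Q$ has distinct roots $x_1,\dots,x_j$ we have
\[
u=\sum_\alpha g_\alpha\delta_{x_\alpha}+u',\qquad g_\alpha=\frac1{R(x_\alpha)Q'(x_\alpha)},\qquad\Delta_j=\prod_\alpha g_\alpha\prod_{\alpha<\beta}(x_\alpha-x_\beta)^2,
\]
where $u'$ depends only on $Q$ and $v$. Since $f$ has degree $\le k$ in each $g_\alpha$, the quotient $f/\Delta_j^k$ is polynomial in the $R(x_\alpha)$. It therefore has no pole along $\Res(Q,R)=0$, and lies in $\CC[Q,R,v]$.

Finally, for $\phi\in W_{e-2}$ we have
\begin{equation}\label{eq:dv}
d\big(v(\phi)\big)=(du)(Q^2\phi)+2\sum_{m<j}u(Q\phi t^m)\,dQ_m.
\end{equation}
Each $Q_m$ depends only on $u_0,\dots,u_{2j-1}$, and its partial derivatives lie in $\mc O(U_j)$. So $dv_l$ equals $du_{2j+l}$ plus an $\mc O(U_j)$-linear combination of the preceding $du$'s.
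\end{proof}

\subsection{The stratification}
Let $Y_{\ge j}\subset Y$ be the zero scheme of $M_0,\dots,M_{j-1}$, and put $Y_j=Y_{\ge j}\setminus Y_{\ge j+1}$. The strata $Y_j$ are indexed by $0\le j\le(b+2)/2$, and $Y_0=V$.

\begin{lemma}\label{lem:cover}
The $\SL_2$-translates of $U_j$ cover $Y_j$. If $e\ge1$, then $U_j\cap Y_{\ge j}=U_j\cap Y_j$ is defined by the ideal $J=\langle R_0,\dots,R_{j-1}\rangle$.
\end{lemma}

\begin{proof}
For $l<j$ the elements of $M_l/\Delta_j$ have negative degree, so they lie in $J$, and the $R_m$ are among them. This proves the second claim. The first is clear if $j=0$ or $e=0$, since $M_j=\CC\Delta_j$ in those cases.

Let $j,e\ge1$ and $y\in Y_j$. We must find a translate of $\Delta_j$ that is nonzero at $y$. After passing to a limit under $\CC^*$, we may assume that $M_l$ vanishes at $y$ for every $l\ne j$. Write $y$ as the limit of a point $u\in V(\CC((\epsilon)))$, and let $\mu_l$ be the least valuation of $f(u)$ for $f\in M_l$. Then $\mu_l>\mu_j$ for $l\ne j$.

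Consider the Smith normal form of $H_j(u)$ over $\CC[[\epsilon]]$. By \eqref{eq:GP}, its last row has valuation $\mu_{j+1}-\mu_j>0$ (the row is zero if $e=1$). So there is $Q\in W_j\oo\CC[[\epsilon]]$, nonzero modulo $\epsilon$, such that $u(Q\psi)\in\epsilon\CC[[\epsilon]]$ for all $\psi\in W_{b-j}$. After translating by $\SL_2(\CC)$ we may take $Q$ to be monic of degree $j$.

Now index the columns of $H_{j-1}(u)$ by the basis $1,\dots,t^{j-1},Q,\dots,Qt^{e-1}$. The last $e$ columns are divisible by $\epsilon$, so every maximal minor involving one of them has valuation greater than $\mu_{j-1}>\mu_j$. The remaining minor is $\Delta_j(u)$, which must therefore have valuation $\mu_j$.
\end{proof}

\begin{proposition}\label{prop:strata}
Let $j,e\ge1$. There is an equivariant affine morphism $\pi\colon Y_j\to\PP^j$, given by $Q$ on $\pi^{-1}(\Aff^j)=U_j\cap Y_j$. We have $L|_{Y_j}=\pi^*\mc O(e)$ and $\pi_*\mc O_{Y_j}=\Sym(\mc V)$, and the normal bundle of $Y_j$ is $\pi^*\mc N$, where $\mc V=W_{e-2}\oo\mc O(-2)$ and
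\begin{equation}\label{eq:N}
0\lra W_e\oo\mc O(-2)\lra W_{e+j}\oo\mc O(-1)\lra\mc N\lra0.
\end{equation}
In particular $\det\mc N=\mc O(e+1-j)$.
\end{proposition}

\begin{proof}
For $m\ge j$, let $\mc G_m$ be the rank $j$ bundle on $\PP^j$ with fibers $W_m/QW_{m-j}$. Its determinant is $\mc O(m-j+1)$.

Consider a maximal minor of $H_{j-1}$, respectively of $H_{j-2}$, in which one column is indexed by a multiple of $Q$. By \eqref{eq:uQ} it vanishes where $v=0$. After division by $\Delta_j$ it has degree $0$, respectively $-1$, so it lies in $J$, respectively in $J^2$.

It follows first that the linear system $M_j=\bw^jW_{e+j-1}$ maps $U_j\cap Y_j$ through $Q$, followed by the Pl\"ucker embedding of $\PP^j$ defined by $\mc G_{e+j-1}$. By Lemma~\ref{lem:cover} and equivariance, this defines $\pi$ on all of $Y_j$, and $L|_{Y_j}=\pi^*\mc O(e)$.

Next, the conormal bundle is the pullback of its degree $-1$ part $\mc N^\vee$, which has basis $R_0,\dots,R_{j-1}$ over $\Aff^j$. The natural map from $M_{j-1}=\bw^{j-1}W_{e+j}$ to $\mc N^\vee(e)$ is surjective as a map of sheaves. By the observation above it factors through $\bw^{j-1}\mc G_{e+j}=\mc G_{e+j}^\vee(e+1)$. Both bundles have rank $j$, so $\mc N=\mc G_{e+j}(-1)$, which gives \eqref{eq:N}.

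Finally, $\pi_*\mc O_{Y_j}$ is the symmetric algebra on its degree one part $\mc V$. The derivations $\partial/\partial u_l$ lower degrees, so they preserve $J$ and send each $Q_m$ into $J$. Hence $d$ induces an equivariant $\mc O_{\PP^j}$-linear map $\mc V\to W\oo\mc O_{\PP^j}$. By \eqref{eq:dv} it identifies $\mc V$ with the subbundle whose fibers are $Q^2W_{e-2}$.
\end{proof}

When $b$ is even there is one more stratum, with $e=0$. Its description is the known fact that inverses of Hankel matrices form a Grassmannian; see \cite[Proposition 7.2]{MSUZ}.

\begin{lemma}\label{lem:point}
If $b=2h$, then $U_{h+1}$ is the affine cone over $\Gr(h,W_{h+1})\cong\Gr(2,h+2)$, with Pl\"ucker coordinates in degree $-1$. The stratum $Y_{h+1}$ is its vertex.
\end{lemma}

\begin{proof}
By Jacobi's identity, a minor of the square matrix $H_h$ divided by $\Delta_{h+1}$ is, up to sign, a minor of $H_h^{-1}$. So $\mc O(U_{h+1})$ is generated by $M_h/\Delta_{h+1}$. These generators are proportional to the maximal minors of an $h\times(h+2)$ matrix, so they satisfy the Pl\"ucker relations. The cone is integral of dimension $2h+1=\dim Y$, and hence it equals $U_{h+1}$.
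\end{proof}

\section{A local vanishing theorem}\label{sec:local}

From now on $k=a-1$. The de Rham differential makes $\mc K^\bullet=L^k\oo\bw^\bullet W$ an equivariant complex of sheaves on $Y$, whose maps are differential operators. By Lemma~\ref{lem:sagbi} and \eqref{eq:tor},
\[
\HH^p(Y,\mc K^\bullet)_N=\Tor_p^S(S/I,\CC)_N^\vee.
\]

For the induction below we need parameters. Let $Z$ be an affine space with trivial $\CC^*$-action, and extend $\mc K^\bullet$ to $Y\times Z$ so that the differential is $\mc O_Z$-linear. For a $\CC^*$-stable open set $\Omega\subset Y\times Z$, write $\HH^p_j(\Omega)$ for the hypercohomology of $\mc K^\bullet$ on $\Omega\setminus(Y_{\ge j+1}\times Z)$ with supports in $Y_j\times Z$. These groups are graded, since they can be computed by \v Cech complexes of $\CC^*$-stable affine open sets. The stratification gives a spectral sequence
\begin{equation}\label{eq:ss}
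\bigoplus_j\HH^p_j(\Omega)\Longrightarrow\HH^p(\Omega,\mc K^\bullet).
\end{equation}
Its differentials preserve $N$, raise $p$ by one, and strictly increase $j$. In particular, \emph{they lower the row by one}.

\begin{theorem}\label{thm:local}
Suppose that $e\ge1$. For all $Z$ and $\Omega$ as above, $\HH^p_j(\Omega)_N=0$ whenever $N-p>jk$.
\end{theorem}

\begin{proof}
We use induction on $j$, treating all $b$, $Z$ and $\Omega$ at once.

\emph{Step 1: reduction to a chart.} The group $\HH^p_j(\Omega)$ depends only on $\Omega\cap(Y_j\times Z)$. By Lemma~\ref{lem:cover}, this set has a finite cover by translates of principal open subsets of $(U_j\cap Y_j)\times Z$, defined by homogeneous functions. Intersections of such sets have the same form. The Mayer--Vietoris spectral sequence only raises the cohomological degree, and so only lowers the row. We may therefore assume that $\Omega=\{f\ne0\}\subset U_j\times Z$, where $f\in\mc O(Z)[Q,v]$ is homogeneous in $v$.

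The $R_m$ form a regular sequence. By Proposition~\ref{prop:chart}, $\HH^{p}_j(\Omega)$ is then the cohomology in degree $p-j$ of
\begin{equation}\label{eq:local}
\Delta_j^k\cdot H^j_J\big(\mc O(Z)[Q,R,v]_f\big)\oo\bw\langle du_0,\dots,du_{2j-1}\rangle\oo\bw\langle dv_0,\dots,dv_{e-2}\rangle.
\end{equation}

\emph{Step 2: removal of $v$.} In the coordinates $u_0,\dots,u_{2j-1},v$ the differential is $d'+d''$, where $d'$ involves the first group of variables and $d''$ the second. The degree splits accordingly as $N=N'+N''$. Contraction with $\sum_l v_l\,\partial/\partial v_l$ preserves \eqref{eq:local}, and it is a null-homotopy for multiplication by $N''$. So only the summand with $N''=0$ has cohomology, and there $N=N'$.

Filter this summand by the number of $dv$'s, which can only raise the cohomological degree. It suffices to prove the vanishing for $d'$ alone, with the grading $N'$ and with $v$ regarded as a parameter. For $j=0$ the resulting complex is concentrated in $p=N'=0$, and we are done.

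For $j\ge1$, the functions $Q$, $R$, $\Delta_j$ depend only on $u_0,\dots,u_{2j-1}$. The resulting complex is therefore \eqref{eq:local} with $b$ replaced by $2j-1$ and $Z$ replaced by $Z\times\Aff^{e-1}$. We may thus assume that $b=2j-1$ and that $f\in\mc O(Z)[Q]$ has degree zero.

\emph{Step 3: the inductive step.} Let $\Omega'=\Omega\setminus\{R=0\}$, and consider the exact sequence
\[
\HH^{p-1}(\Omega',\mc K^\bullet)_N\lra\HH^p_j(\Omega)_N\lra\HH^p(\Omega,\mc K^\bullet)_N.
\]
Assume that $N-p>jk$. The set $\Omega$ is affine, and $H^0(\Omega,L^k)=\Delta_j^k\cdot\mc O(Z)[Q]_f[R]$ lives in degrees $\le jk$. Hence $H^0(\Omega,\mc K^p)_N=0$, and the right-hand group vanishes.

The set $\Omega'$ is $\CC^*$-stable and meets only the strata with index less than $j$. By induction and \eqref{eq:ss}, its hypercohomology lies in rows $\le(j-1)k$. The left-hand group is in row $N-p+1>jk$, so it vanishes too.
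\end{proof}

\section{The syzygies of $I_{a,b}$}\label{sec:syz}

We now take $Z$ to be a point and $\Omega=Y$ in \eqref{eq:ss}. The open stratum contributes the de Rham cohomology of $V$, which is $\CC$ in $p=N=0$.

\subsection{The contribution of a boundary stratum}
Fix $j\ge1$ with $e\ge1$. Recall that giving $u_l$ weight $l$ defines a second grading, which is preserved by all constructions on the chart $U_j$.

\begin{proposition}\label{prop:H}
We have $\HH^p_j(Y)_N=0$ for $N<aj$. For each $i\ge0$ there is an equivariant sheaf of vector spaces $\mc H_{j,i}$ on $\PP^j$ with the following properties.
\begin{enumerate}
\item $\HH^{j+i+\theta}_j(Y)_{aj+i}=H^\theta(\PP^j,\mc H_{j,i})$ for all $\theta\in\mathbb Z$. This group lies in row $jk-\theta$.
\item There is a resolution $0\to\mc C_i\to\cdots\to\mc C_0\to\mc H_{j,i}\to0$, in which $\mc C_m$ has a finite filtration with quotients
\[\Sym^r\mc N\oo\Sym^s\mc V\oo\bw^{i-m}W\oo\mc O(ae-j+1),\qquad r+s=m.\]
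\item The weight characters satisfy
\begin{equation}\label{eq:char}
\sum_i\operatorname{ch}H^0(\Aff^j,\mc H_{j,i})\,z^i=q^{(2a+1)\binom j2}\,\frac{(1+zq^{2j-1})\prod_{l=0}^{j-2}(1+zq^l)}{(1-q)\cdots(1-q^j)}.
\end{equation}
In particular, $H^0(\PP^j,\mc H_{j,i})=0$ for $i>j$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $Y\setminus Y_{\ge j+1}$, the only nonzero local cohomology sheaf of $L^k$ along $Y_j$ is the $j$-th one. Let $\mc M$ be its direct image under $\pi$. On the standard chart,
\begin{equation}\label{eq:M}
H^0(\Aff^j,\mc M)=\frac{\Delta_j^k}{R_0\cdots R_{j-1}}\,\CC[Q,R_0^{-1},\dots,R_{j-1}^{-1},v].
\end{equation}
So $\mc M$ lives in degrees $\ge jk+j=aj$. Filter it by the annihilators of the powers of the ideal of $Y_j$. By Proposition~\ref{prop:strata}, the quotients in degree $aj+m$ are
\[\mc O(ke)\oo\det\mc N\oo\Sym^r\mc N\oo\Sym^s\mc V,\qquad r+s=m,\]
and $\mc O(ke)\oo\det\mc N=\mc O(ae-j+1)$.

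The degree $aj+i$ part of $\mc M\oo\bw^\bullet W$ is a complex $\mc C_i\to\cdots\to\mc C_0$, with $\mc C_m=\mc M_{aj+m}\oo\bw^{i-m}W$. Since $\pi$ is affine, the hypercohomology of this complex computes $\HH^\bullet_j(Y)_{aj+i}$, with $\mc C_m$ placed in degree $j+i-m$. That position is in row $jk+m$.

Apply Theorem~\ref{thm:local} to $\Omega=(Y\setminus Y_{\ge j})\cup\pi^{-1}(O)$, for $O\subset\PP^j$ affine open. It shows that the complex of sections over $O$ is exact except at $\mc C_0$. Defining $\mc H_{j,i}$ as the cokernel at $\mc C_0$, we obtain (1) and (2). We also see that $H^0(O,\mc C_\bullet)$ resolves $H^0(O,\mc H_{j,i})$.

The weights of $\Delta_j$, $Q_m$, $R_m^{-1}$, $v_l$ are $j(j-1)$, $j-m$, $j-1+m$, $2j+l$. By \eqref{eq:M}, the left side of \eqref{eq:char} equals
\[
\frac{q^{kj(j-1)+3\binom j2}}{(1-q)\cdots(1-q^j)}\cdot\frac{\prod_{l=0}^b(1+zq^l)}{\prod_{l=j-1}^{2j-2}(1+zq^l)\prod_{l=2j}^b(1+zq^l)},
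\]
which simplifies to the right side. This is a polynomial of degree $j$ in $z$. For $i>j$, a global section of $\mc H_{j,i}$ therefore vanishes on every translate of $\Aff^j$, so it is zero.
\end{proof}

Next, resolve each $\Sym^r\mc N$ by the Koszul complex of \eqref{eq:N}. Together with Proposition~\ref{prop:H}(2), this gives a spectral sequence converging to $H^\bullet(\PP^j,\mc H_{j,i})$. It starts from the cohomology of the bundles
\begin{equation}\label{eq:terms}
\bw^{i-r-s}W\oo\bw^lW_e\oo\Sym^{r-l}W_{e+j}\oo\Sym^sW_{e-2}\oo\mc O(ae-j+1-r-l-2s),
\end{equation}
placed in degree $-(r+s+l)$. Their alternating sum is the one recorded by \eqref{eq:E}. Hence the Euler characteristic of $\mc H_{j,i}$ is $T_{j,i}$, and the part of it that comes from $H^0$ of the bundles \eqref{eq:terms} is $T^+_{j,i}$.

These $H^0$ terms sit in degrees $\le0$. All other terms come from $H^j$, and we call them \emph{top terms}. A nonzero top term has degree $\theta=j-r-s-l$, and it satisfies
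\begin{equation}\label{eq:top}
r+l+2s\ge ae+2,\qquad r+s\le i,\qquad l\le\min\{r,e+1\},\qquad s=0\text{ if }e=1.
\end{equation}

\begin{lemma}\label{lem:top}
Consider a nonzero top term of degree $\theta$.
\begin{enumerate}
\item If $\theta\ge1$, then $b\ge2a+4$.
\item The number $p'=j+i+\max\{\theta,0\}$ satisfies $(a+3)p'\ge(a+1)b+a+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose first that $e=1$. Then $j\ge1+r+l\ge a+3$, so $b=2j-1\ge2a+5$. If $e\ge2$, then $2j\ge2+2(r+s+l)\ge ae+4$, so $b=2j+e-2\ge(a+1)e+2\ge2a+4$.

For (2), the inequalities \eqref{eq:top} give
\[
p'\ge j+i+\theta\ge2j-l\ge b+1-2e,\qquad 2p'\ge2j+2i\ge2j+ae+2=b+4+(a-1)e.
\]
Add $a-1$ times the first inequality to twice the second.
\end{proof}

\subsection{The contribution of the vertex}
Let $b=2h$, and let $B=\bigoplus_mB_m$ be the Pl\"ucker ring of Lemma~\ref{lem:point}, so that $B_m\cong\mathbb S_{(m,m)}W_{h+1}$. It is well known that $B$ is Gorenstein of dimension $b+1$, with $a$-invariant $-(h+2)$ and Hilbert series
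\begin{equation}\label{eq:nar}
\frac1{(1-z)^{b+1}}\sum_{r=0}^{h-1}\frac1h\binom hr\binom h{r+1}z^r.
\end{equation}
Therefore
\begin{equation}\label{eq:vertex}
\HH^p_{h+1}(Y)=H^{p-b-1}\big(\Delta_{h+1}^kH^{b+1}_{\mathfrak m}(B)\oo\bw^\bullet W\big),
\end{equation}
where $\mathfrak m$ is the ideal of the vertex. In particular, the vertex contributes only to $p\ge b+1$. The module $\Delta_{h+1}^kH^{b+1}_{\mathfrak m}(B)$ starts in degree $k(h+1)+h+2=a(h+1)+1$, and its component of degree $a(h+1)+1+m$ is $B_m^\vee$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $b\le2a+3$, Lemma~\ref{lem:top}(1) shows that the sheaves $\mc H_{j,i}$ have no higher cohomology. Hence $H^0(\PP^j,\mc H_{j,i})=T_{j,i}$ for $i\le j$, and this group vanishes for $i>j$.

Each stratum with $e\ge1$ thus contributes to \eqref{eq:ss} only in row $jk$. A differential lowers the row and increases $j$, so no differential joins two of these strata. This proves the theorem for odd $b$.

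Let $b=2h$, so that $h\le a$. The strata with $j\le h$ contribute only to $p\le2j\le b$. The groups \eqref{eq:vertex} with $p>b+1$ therefore survive in the spectral sequence. They must vanish, because $S$ has global dimension $b+1$.

The remaining group $\HH^{b+1}_{h+1}(Y)$ is then determined by the Euler characteristic of the complex in \eqref{eq:vertex}. Its graded character is
\[z^{a(h+1)+1}\,\lambda_{-z}(W)\sum_mB_mz^m,\]
and its dimensions are given by \eqref{eq:nar}. It lies in rows at least $a(h+1)-2h=hk+a-h\ge hk$. A differential from an earlier stratum lands in a row less than $hk$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Since $p<b$, the vertex does not contribute in cohomological degrees $\le p+1$. Since $(a+3)p\le(a+1)b$, Lemma~\ref{lem:top}(2) gives $p'\ge p+2$ for every nonzero top term.

It follows that $H^\theta(\PP^j,\mc H_{j,i})=0$ whenever $\theta>0$ and $j+i+\theta\le p+1$. In cohomological degrees $\le p+1$, the stratum $Y_j$ therefore contributes only to row $jk$. As before, no differential of \eqref{eq:ss} enters or leaves degree $p$, and we get
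\begin{equation}\label{eq:sum}
\Tor_p^S(S/I,\CC)^\vee\cong\bigoplus_jH^0(\PP^j,\mc H_{j,p-j}).
\end{equation}
By Proposition~\ref{prop:H}(3), only the indices with $0\le p-j\le j$ occur.

For $j+i=p$, all nonzero top terms have degree $\theta\ge2$, while the $H^0$ terms have degree $\le0$. The two kinds of terms thus do not interact. A sheaf has no cohomology in negative degrees, so $H^0(\PP^j,\mc H_{j,i})$ is the alternating sum of the $H^0$ terms, namely $T^+_{j,i}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arcs}]
Fix $p\ge1$ and $w$. For $b\ge w$, the Koszul complexes of $S_\infty/I_\infty$ and $S/I_{a,b}$ agree in weight $w$. Take $b$ so large that \eqref{eq:sum} holds and that there are no top terms with $j+i=p$.

The space $H^0(\PP^j,\mc O(m))\subset\CC[Q]$ contains every polynomial of weight $\le m$. In \eqref{eq:terms} the twists tend to infinity with $b$, while the weights of the coefficient spaces are bounded below independently of $b$. For $b\gg0$, restriction from $\PP^j$ to $\Aff^j$ is therefore an isomorphism in weight $w$ on the sections of each bundle \eqref{eq:terms}. Taking alternating sums, $H^0(\PP^j,\mc H_{j,i})$ and $H^0(\Aff^j,\mc H_{j,i})$ have the same dimension in weight $w$. The formula now follows from \eqref{eq:char}.
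\end{proof}

\subsection{An example beyond the range}
We finish by showing that higher cohomology of the sheaves $\mc H_{j,i}$ does produce syzygies.

\begin{proposition}\label{prop:sharp}
If $a\ge3$ and $b=2a+5$, then
\[
\Tor^S_{b-1}(S/I,\CC)_{a(a+4)}\cong\Sym^{a-2}(\Sym^{a+4}U).
\]
This lies in row $(a+3)(a-1)-1$, which is not divisible by $a-1$.
\end{proposition}

\begin{proof}
The last stratum has $j=a+3$ and $e=1$. Take $i=a$. All twists in \eqref{eq:terms} are negative, so there are no $H^0$ terms. The only solution of \eqref{eq:top} is $(r,s,l)=(a,0,2)$, for which $\theta=1$ and the twist is $-j-1$. Hence $H^1(\PP^j,\mc H_{j,a})=\Sym^{a-2}W_{a+4}$.

This group sits in $p=j+a+1=b-1$ and $N=aj+a$, that is, in row $jk-1$. By Theorem~\ref{thm:local}, the other strata contribute only to rows $\le(j-1)k<jk-1$. They can neither cancel this group nor add to it.
\end{proof}

\begin{thebibliography}{MSUZ}

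\bibitem[BGK]{BGK} Y.~Bai, E.~Gorsky and O.~Kivinen, \emph{Quadratic ideals and Rogers--Ramanujan recursions}, arXiv:1805.01593.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BMS]{BMS} C.~Bruschek, H.~Mourtada and J.~Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. \textbf{30} (2013), 9--38.

\bibitem[Con]{Con} A.~Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. \textbf{138} (1998), 263--292.

\bibitem[CHV]{CHV} A.~Conca, J.~Herzog and G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996), 113--138.

\bibitem[Fae]{Fae} D.~Faenzi, \emph{Homogeneous instanton bundles on $\PP^3$ for the action of $\SL(2)$}, J. Geom. Phys. \textbf{57} (2007), 2146--2157.

\bibitem[FS]{FS} B.~L.~Feigin and A.~V.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

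\bibitem[GP]{GP} L.~Gruson and C.~Peskine, \emph{Courbes de l'espace projectif: vari\'et\'es de s\'ecantes}, in Enumerative geometry and classical algebraic geometry, Progr. Math. \textbf{24}, Birkh\"auser, 1982, 1--31.

\bibitem[Kem]{Kem} G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem[MSUZ]{MSUZ} M.~Micha{\l}ek, B.~Sturmfels, C.~Uhler and P.~Zwiernik, \emph{Exponential varieties}, arXiv:1412.6185.

\bibitem[RSWY]{RSWY} C.~Raicu, S.~V~Sam, J.~Weyman and F.~Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, arXiv:2602.15175.

\bibitem[Tha]{Tha} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\bibitem[Wey]{Wey} J.~Weyman, \emph{The equations of strata for binary forms}, J. Algebra \textbf{122} (1989), 244--249.

\end{thebibliography}

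\end{document}
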